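# Cube Terms and Permutability in Coproducts of Monads on Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coproduct of consistent monads on $\mathsf{Set}$ imposes no new equations on the operations of a summand. It does have new operations, and these may solve equations that have no solution in either summand. A condition for which this never happens is called prime.

We prove that having a $d$-cube term is prime among finitary monads, for every $d$. The case $d=1$ is preservation of consistency, and the case $d=2$ is the known theorem that settled the permutability conjecture of García and Taylor. For $d\ge3$ the result was known only for idempotent or linear theories. Our proof rests on the coproduct formula of Adámek, Bowler, Levy and Milius.

We also determine when congruence $n$-permutability is prime. Among all finitary monads it is prime iff $n=2$, the cases $n=3,4$ being new. Among affine finitary monads, i.e. idempotent theories, it is prime iff $n\le4$. This solves a problem of Opršal.

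## I. Introduction

The coproduct $\mathbb S\oplus\mathbb T$ of two monads combines two algebraic theories, or two computational effects, without postulating any interaction between them. There are two senses in which one may hope that no interaction arises anyway.

1. The coproduct should prove no new *equations* between the operations of a summand. Adámek, Bowler, Levy and Milius [1] established this for consistent monads, by means of an explicit formula for the coproduct.
2. The coproduct should have no essentially new *operations*. This can fail: neither groups nor semilattices have a majority operation, but their coproduct has one. Following García and Taylor [6], we call a property *prime* if, whenever $\mathbb S\oplus\mathbb T$ has it, so does $\mathbb S$ or $\mathbb T$.

García and Taylor conjectured in 1984 that having a Mal'cev operation, one with $h(x,x,y)=y=h(y,x,x)$, is prime. This turned out to be true [8], [15]. The Mal'cev condition begins two standard hierarchies, and each raises the same question.

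1. Is having a *$d$-cube term* prime? Cube terms are a common generalization of Mal'cev and near-unanimity operations. They characterize the finite algebras with few subpowers [2], and underlie one of the main algorithms for constraint satisfaction [11]. We show that the answer is positive for all $d$.
2. For which $n$ is congruence *$n$-permutability* prime? We give the complete answer, both in general and for idempotent theories. The two answers differ.

Earlier results are of three kinds.

1. *Restricted summands.* Kearnes and Szendrei [12] and Opršal [14] proved that cube terms are prime among idempotent theories, and [14] also covers linear theories. Valeriote and Willard [16] treated the property "$n$-permutable for some $n$" for idempotent theories. For fixed $n$, Opršal proved primeness among linear theories and posed the idempotent case as a problem. Chicco [5] solved it for $n=3$ and locally finite theories.
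2. *Arbitrary summands.* The Mal'cev case was settled in an unpublished manuscript of Tschantz [15], and later by Gyenizse, Maróti and Zádori [8]. With Bodor, the latter authors proved that the Taylor and Hobby–McKenzie conditions are prime [3], [4].
3. *Counterexamples.* Gyenizse, Maróti and Zádori [7] showed that $n$-permutability is not prime for $n\ge5$, by adding a majority operation to the monotone operations of a six-element poset. That theory is not idempotent, and the coproduct is not $4$-permutable. They also showed that adding a majority operation to a locally finite theory cannot give a counterexample for $n=3$ [9].

Our first contribution is the primeness of $d$-cube terms for all finitary monads (Theorem IV.1). In the idempotent case, the absence of a cube term is witnessed by a very simple relation, called a cross. In general we obtain a cross only over a *free generator* of an algebra. This is enough because, by the formula of [1], every element of a free algebra for $\mathbb S\oplus\mathbb T$ is a free generator for at least one summand. The summands can therefore take turns, each using crosses to enforce the constraints produced by the other.

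Our second contribution is that $3$- and $4$-permutability are prime among idempotent theories (Theorem V.5).

Our third contribution is a counterexample in every remaining case: non-idempotent ones for $n=3,4$, and idempotent ones for all $n\ge5$. The resulting classification is Theorem VI.6.

## II. Operations of a Coproduct vs. Relations on Bialgebras

**Notation II.1.** Throughout, "monad" means a finitary monad on $\mathsf{Set}$, and algebras are Eilenberg–Moore algebras. An $m$-ary *operation* of $\mathbb S$ is an element $t\in Sm$. It is *idempotent* if $t(x,\dots,x)=x$. A monad is *affine* if all its operations are idempotent, and *consistent* if its unit is injective. We write $[d]=\{1,\dots,d\}$.

**Proposition II.2** (Kelly [13])**.** *The coproduct $\mathbb S\oplus\mathbb T$ exists and is finitary. Its algebras are the* bialgebras, *i.e. sets with an $\mathbb S$-algebra structure and a $\mathbb T$-algebra structure. Homomorphisms and subalgebras are those for both structures.*

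**Theorem II.3** (Adámek et al. [1, Sect. VI])**.** *For consistent $\mathbb S$ and $\mathbb T$, the free bialgebra on a set $A$ is a disjoint union $S^*A+T^*A+A$. It is a free $\mathbb S$-algebra on the subset $T^*A+A$, and a free $\mathbb T$-algebra on the subset $S^*A+A$.*

We construct further bialgebras by matching cardinalities, a device also used in [8] and [14].

**Lemma II.4.** *Let $\mathbb S,\mathbb T$ be consistent. Let $A$ be an $\mathbb S$-algebra, $A'$ a $\mathbb T$-algebra, and $\lambda\colon A\to L$, $\lambda'\colon A'\to L$ functions ("labellings") with the same image. Then there are a bialgebra $X$, a surjective $\mathbb S$-homomorphism $p\colon X\to A$ and a surjective $\mathbb T$-homomorphism $p'\colon X\to A'$ with $\lambda p=\lambda'p'$.*

*Proof.* Choose an infinite $\kappa\ge|A|,|A'|$ with $|S\kappa|=|T\kappa|=\kappa$. Every label in the common image has exactly $\kappa$ preimages in $A\times S\kappa$ and in $A'\times T\kappa$. Identify these two sets by a label-preserving bijection, and let $p,p'$ be the projections. ∎

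**Definition II.5** ([2])**.** A *$d$-cube term* is an operation $t$, with arguments indexed by the words $w\in\{x,y\}^d$ other than $x\cdots x$, such that
$$t\big((w_j)_w\big)=x\qquad\text{for each }j\in[d].$$

A monad has a $1$-cube term iff it is inconsistent, and a $2$-cube term iff it has a Mal'cev operation. A $d$-ary near-unanimity operation yields a $d$-cube term.

**Remark II.6.** Let $x_j\ne y_j$ be elements of algebras $X_j$, for $j\in[d]$. Suppose that a subalgebra of $\prod_jX_j$ omits $(x_1,\dots,x_d)$ and contains all other tuples of $\prod_j\{x_j,y_j\}$. Then the monad has no $d$-cube term, since such a term would produce the omitted tuple from the others.

**Definition II.7.** Let $n\ge2$. A monad is *$n$-permutable* if it has ternary operations $h_1,\dots,h_{n-1}$ with
$$y=h_1(x,x,y),\qquad h_k(x,y,y)=h_{k+1}(x,x,y),\qquad h_{n-1}(x,y,y)=x.$$

By Hagemann and Mitschke [10], this says that any two congruences of any algebra satisfy $\alpha\circ\beta\circ\cdots=\beta\circ\alpha\circ\cdots$, with $n$ factors on each side.

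**Remark II.8.** Let $\to$ be the subalgebra of $(S\{x,y\})^2$ generated by $(x,x)$, $(x,y)$ and $(y,y)$. It is reflexive and consists of the pairs $(t(x,x,y),t(x,y,y))$. Thus $\mathbb S$ is $n$-permutable iff there is a path of $n-1$ edges from $y$ to $x$.

**Definition II.9.** A *layered graph* consists of sets $L_1,\dots,L_n$ and edge relations between $L_k$ and $L_{k+1}$ for $k<n$. It is *$\mathbb S$-compatible* if the layers are $\mathbb S$-algebras and the relations are subalgebras. It is *one-way* if there are $x_k,y_k\in L_k$ such that
$$(x_k,x_{k+1}),\quad(x_k,y_{k+1}),\quad(y_k,y_{k+1})$$
are edges for all $k<n$, but no directed path leads from $y_1$ to $x_n$.

**Lemma II.10.** *A monad with a compatible one-way graph of $n$ layers is not $n$-permutable.*

*Proof.* Otherwise the edges $\big(h_k(x_k,x_k,y_k),\,h_k(x_{k+1},y_{k+1},y_{k+1})\big)$ form a path from $y_1$ to $x_n$. ∎

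## III. Crosses over a Free Generator

In this section $d\ge2$, and $\mathbb S$ is a monad without a $d$-cube term.

**Theorem III.1** (Kearnes and Szendrei [12], see also [14])**.** *An affine monad without a $d$-cube term has an algebra $A$ with nonempty proper subsets $U_1,\dots,U_d$ such that the* cross
$$\{a\in A^d : a_j\in U_j\text{ for some }j\}$$
*is a subalgebra of $A^d$.*

Put $F=S\{x,y\}$. Let $\varepsilon\colon F\to F$ be the homomorphism sending both generators to $y$, and put $E=\varepsilon^{-1}(y)$. The idempotent operations of $\mathbb S$ form an affine monad whose free algebra on $\{x,y\}$ is $E$.

Apply Theorem III.1 to that monad. Pull each $U_j$ back along a homomorphism $E\to A$ that sends $y$ into $U_j$ and $x$ outside it. We obtain subsets $U_j\subseteq E$, with $y\in U_j$ and $x\notin U_j$, whose cross is closed under the idempotent operations of $\mathbb S$.

For $I\subseteq[d]$ with $|I|\ge2$, let $R_I$ be the $\mathbb S$-subalgebra of $F^I$ generated by
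$$K_I=\{a\in E^I : a_j\in U_j\text{ for some }j\in I\}.$$

**Lemma III.2.**

1. *All entries of a tuple in $R_I$ have the same image under $\varepsilon$.*
2. *For $a\in F$, a tuple with $a$ in one place and $\varepsilon a$ in all others lies in $R_I$.*
3. $R_I\cap E^I=K_I$.

*Proof.* Every tuple in $R_I$ has the form $t(r^1,\dots,r^m)$ with $r^l\in K_I$, and $\varepsilon$ maps each of its entries to $t(y,\dots,y)$. This gives (1).

If the tuple lies in $E^I$, then $t$ is idempotent. Extend each $r^l$ to a member of $K_{[d]}$ by putting $x$ in the places outside $I$. Applying $t$ gives a member of $K_{[d]}$ that again has $x$ in those places, so its restriction to $I$ lies in $K_I$. This gives (3).

For (2), apply the binary operation $a$ to the members $(y,\dots,x,\dots,y)$ and $(y,\dots,y)$ of $K_I$. ∎

**Definition III.3.** A *bundle* over an $\mathbb S$-algebra $C$ is an $\mathbb S$-algebra $B$ with homomorphisms $\pi\colon B\to C$ and $C\to B$, the latter written $c\mapsto0_c$, such that $\pi(0_c)=c$. An element $b$ *lies over* $\pi(b)$, and is *nonzero* if $b\ne0_{\pi(b)}$. A tuple lies over $c$ if all its entries do.

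The next result places a cross over one free generator, and no constraint over the other generators.

**Proposition III.4.** *Let $C$ be a free $\mathbb S$-algebra on $G\subseteq C$, and let $g\in G$. There exist*

- *bundles $B_1,\dots,B_d$ over $C$,*
- *nonempty sets $N_j\subseteq B_j$ of nonzero elements over $g$, and*
- *subalgebras $Q_I\subseteq\prod_{j\in I}B_j$, for $I\subseteq[d]$ with $|I|\ge2$,*

*such that the following hold for every tuple $b\in\prod_{j\in I}B_j$ lying over a point $c$.*

(a) *If at most one entry of $b$ is nonzero, then $b\in Q_I$.*

(b) *If $c=g$, then $b\notin Q_I$ iff $b_j\in N_j$ for all $j\in I$.*

(c) *If $c\in G\setminus\{g\}$, then $b\in Q_I$.*

*Proof.* Let $\chi\colon C\to F$ be the homomorphism sending $g$ to $y$ and all other generators to $x$. For each $j$ choose $j'\in[d]\setminus\{j\}$ and put
$$B_j=\{(c,a)\in C\times F : (a,\chi c)\in R_{\{j,j'\}}\},$$
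where $a$ occupies place $j$. This is a subalgebra of $C\times F$. By Lemma III.2(2) it is a bundle, with $\pi(c,a)=c$ and $0_c=(c,\varepsilon\chi c)$.

By Lemma III.2(1), every $(c,a)\in B_j$ satisfies $\varepsilon a=\varepsilon\chi c$. Hence, by Lemma III.2(3), the fibre over $g$ is $\{g\}\times E$, and the fibre over any other generator $c$ is $\{c\}\times U_j$. Put
$$N_j=\{g\}\times(E\setminus U_j),\qquad Q_I=\{(c_j,a_j)_{j\in I} : (a_j)_{j\in I}\in R_I\}.$$
Then (a) follows from Lemma III.2(2), and (b) and (c) follow from Lemma III.2(3). ∎

## IV. Cube Terms in Coproducts

**Theorem IV.1.** *For every $d\ge1$, the coproduct $\mathbb S\oplus\mathbb T$ has a $d$-cube term iff $\mathbb S$ or $\mathbb T$ has one.*

*Proof.* Monad morphisms preserve cube terms, which gives sufficiency. Suppose that neither summand has a $d$-cube term. Then both are consistent, so the case $d=1$ follows from Theorem II.3. For $d\ge2$ we construct bialgebras and a relation as in Remark II.6.

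Let $C$ be the free bialgebra on one element $c_0$. By Theorem II.3 it is $\mathbb S$-free on a subset $G_S$ and $\mathbb T$-free on a subset $G_T$, where
$$G_S\cup G_T=C,\qquad G_S\cap G_T=\{c_0\}.\tag{1}$$
For each $g\in G_S$ fix data $B_j^{S,g}$, $N_j^{S,g}$, $Q_I^{S,g}$ as in Proposition III.4, and do the same for $\mathbb T$ and each $g\in G_T$.

*(i) Atoms and blocks.* For each $j\in[d]$ we generate a set $Z_j$ of *atoms*, each lying over a point of $C$, together with a set of *blocks*. Apply the following rules for $\omega$ steps.

- There is a root atom $r_j$, lying over $c_0$.
- To each atom $z$ over a point $g\in G_S$, attach one fresh copy $B^S(z)$ of $B_j^{S,g}$, called an $\mathbb S$-block. To each atom $z$ over a point $g\in G_T$, attach one fresh copy $B^T(z)$ of $B_j^{T,g}$, called a $\mathbb T$-block.
- Every nonzero element of an $\mathbb S$-block over a point outside $G_S$ is a new atom. So is every nonzero element of a $\mathbb T$-block over a point outside $G_T$.

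An atom over a point of $G_S$ has its own $\mathbb S$-block attached to it. By (1), an atom over any other point is neither the root nor an element of a $\mathbb T$-block, so it is an element of a unique $\mathbb S$-block. The same holds with $\mathbb S$ and $\mathbb T$ exchanged.

*(ii) The bialgebras.* Let $A_j^S$ consist of the pairs $(c,\varphi)$, where $c\in C$ and $\varphi$ assigns an element $\varphi(B,k)\in B$ over $c$ to every $\mathbb S$-block $B$ constructed for $j$ and every $k\in Z_j$. This is an $\mathbb S$-subalgebra of $C\times\prod_BB^{Z_j}$.

The *values* of $(c,\varphi)$ in $B$ are the elements $\varphi(B,k)$ together with $0_c$. Its *support* is the set of those atoms $z$ over $c$ such that

- some value in $B^S(z)$ lies in the copy of $N_j^{S,c}$, if $c\in G_S$;
- $z$ is itself a value in the block containing it, if $c\notin G_S$.

Every set of atoms over $c$ is a support. Indeed, for each desired atom $z$ use the coordinate $k=z$ of the relevant block to supply the required value, and put $0_c$ in all other coordinates.

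Define $A_j^T$ symmetrically, and label the elements of both algebras by their point of $C$ and their support. The same labels occur in both. Lemma II.4 therefore gives a bialgebra $X_j$ whose elements have a well-defined point and support. The map $X_j\to C$ is a homomorphism for both monads. An element of $X_j$ also has values in the $\mathbb S$-blocks and in the $\mathbb T$-blocks, through the projections to $A_j^S$ and $A_j^T$.

*(iii) Conflicts.* A *conflict* is a family $(z_j)_{j\in I}$, with $I\subseteq[d]$ and $z_j\in Z_j$, generated by the following rules.

- $(r_1,\dots,r_d)$ is a conflict.
- Let $(z_j)_{j\in I}$ be a conflict over $g\in G_S$. Suppose that $b\in\prod_{j\in I}B^S(z_j)$ lies over a point outside $G_S$ and that $b\notin Q_I^{S,g}$. Then the family of nonzero entries of $b$ is a conflict.
- The same rule applies with $\mathbb T$ in place of $\mathbb S$.

Every conflict lies over a single point. By Proposition III.4(a) it has at least two entries, so the rules make sense.

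A tuple $\xi\in\prod_jX_j$ *contains* the conflict $(z_j)_{j\in I}$ if each $z_j$ belongs to the support of $\xi_j$. Let $R$ be the set of tuples that lie over a single point of $C$ and contain no conflict.

*(iv) $R$ is a subalgebra.* Let $\xi$ lie over $c$. We claim that $\xi\in R$ iff

> $(*)$ for every conflict $(z_j)_{j\in I}$ over any point $g\in G_S$, and every choice of values $b_j$ of $\xi_j$ in $B^S(z_j)$, the tuple $b=(b_j)_{j\in I}$ belongs to $Q_I^{S,g}$.

Suppose that $(*)$ fails for $(z_j)$, $g$ and $b$. The tuple $b$ lies over $c$. If $c=g$, then $\xi$ contains $(z_j)$, by Proposition III.4(b). The case $c\in G_S\setminus\{g\}$ is excluded by Proposition III.4(c). If $c\notin G_S$, then the nonzero entries of $b$ form a conflict contained in $\xi$. So $\xi\notin R$.

Conversely, suppose that $\xi$ contains a conflict $(z'_j)_{j\in J}$, necessarily over $c$. If $c\in G_S$, then each $\xi_j$ with $j\in J$ has a value in $B^S(z'_j)$ belonging to $N_j^{S,c}$. These values violate $(*)$, by Proposition III.4(b). If $c\notin G_S$, then by (1) the conflict was generated by the rule for $\mathbb S$, from some conflict $(z_j)_{j\in I}$ and some $b\notin Q_I^{S,g}$. Each $b_j$ is either $z'_j$ or $0_c$, and hence is a value of $\xi_j$ in $B^S(z_j)$. Again $(*)$ fails, and the claim is proved.

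The values in a block $B$ are given by a fixed family of $\mathbb S$-homomorphisms $X_j\to B$, induced by $(c,\varphi)\mapsto\varphi(B,k)$ and $(c,\varphi)\mapsto0_c$. Hence $(*)$ defines an intersection of preimages of subalgebras. The tuples lying over a single point also form a subalgebra. Thus $R$ is an $\mathbb S$-subalgebra and, by symmetry, a $\mathbb T$-subalgebra.

*(v) The omitted tuple.* Choose $x_j,y_j\in X_j$ over $c_0$ with supports $\{r_j\}$ and $\emptyset$, respectively. By (1), the only conflict over $c_0$ is $(r_1,\dots,r_d)$. So $R$ omits $(x_1,\dots,x_d)$ and contains the rest of $\prod_j\{x_j,y_j\}$. By Proposition II.2 and Remark II.6, $\mathbb S\oplus\mathbb T$ has no $d$-cube term. ∎

**Corollary IV.2.** *If the coproduct of a family of monads has a $d$-cube term, for example because it has a $d$-ary near-unanimity operation, then one of the summands has a $d$-cube term.*

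Indeed, the term and the derivations of its equations involve only finitely many summands.

## V. Permutability of Affine Monads

In this section $\mathbb S$ is affine, $F=S\{x,y\}$, and $\to$ is the relation of Remark II.8. We write $m(u,v)$ for the result of substituting $u,v$ for $x,y$ in $m\in F$. Idempotence gives $x\to m\to y$ for all $m$. Every statement has a *dual*, obtained by exchanging $x$ with $y$ and reversing all pairs.

**Definition V.1.**

1. A subalgebra $R\subseteq F^2$ is *invariant* if it contains $\to$, and $(a,b)\in R$ implies $(a(x,v),b(u,y))\in R$ for all $u,v\in F$.
2. $Y\subseteq F$ is a *left set* if $y\in Y$, and $m(x,v)\in Y$ for all $m,v\in Y$. Dually, $X$ is a *right set* if $x\in X$, and $m(u,y)\in X$ for all $m,u\in X$.
3. A subset $Y$ of an algebra $A$, for any monad, is *special* if there is an algebra $D$ with a nonempty proper subset $U$ such that $(U\times A)\cup(D\times Y)$ is a subalgebra of $D\times A$.

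**Remark V.2.** The relation $\to$ is invariant, because $t(x,x,v)\to t(u,y,y)$. For invariant $R$, each set $R[a]=\{b:(a,b)\in R\}$ is a subalgebra containing $y$, and $R[x]=F$. Dually, each $R^{-1}[b]$ is a subalgebra containing $x$.

If $X$ is a right set, so is $X^-=\{a:a\to b\text{ for some }b\in X\}$. Indeed, if $a=t(x,x,y)$, $b=t(x,y,y)$ and $a'\to b'$, then
$$a(a',y)=t(a',a',y)\to t(b',y,y)=b(b',y).$$
Dually, the set $Y^+$ of successors of a left set $Y$ is a left set.

Powers $Y^I\subseteq A^I$ and homomorphic preimages of special subsets are special. A subset of a bialgebra that is special for both summands is special for the coproduct: apply Lemma II.4 to the two algebras $D$, labelled by membership in $U$.

The following maximality argument refines those used for single crosses in [12] and [14].

**Lemma V.3.** *Let $Y$ be a left set and $X$ a right set, with no edge $\to$ from $Y$ to $X$. Then there is an invariant $R$, disjoint from $Y\times X$, such that:*

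1. *if $R[a]$ meets $X$ then $R[a]=F$, and if $R^{-1}[b]$ meets $Y$ then $R^{-1}[b]=F$;*
2. *if $Y=\{y\}$, then every $R[a]$ equals $F$ or $R[y]$.*

*Proof.* By Zorn's lemma, choose a maximal invariant $R$ disjoint from $Y\times X$.

(1) Let $\mathcal N$ consist of the finite intersections of those sets $R[a]$ that meet $X$. Each $N\in\mathcal N$ is a subalgebra containing $y$, and is closed under $m\mapsto m(u,y)$ for all $u\in F$. If $m\in N\cap X$ and $u\in N'\cap X$, then $m(u,y)\in N\cap N'\cap X$. So every member of $\mathcal N$ meets $X$. Put
$$R^*=\{(a,b):\text{there is }N\in\mathcal N\text{ with }(a,b(u,y))\in R\text{ for all }u\in N\}.$$
This is a subalgebra, since $\mathcal N$ is closed under finite intersections, and it contains $R$. It is invariant, because $R$ is invariant and $u\in N$ implies $u'(u,y)\in N$ for all $u'\in F$. Taking $u\in N\cap X$ shows that $R^*$ is disjoint from $Y\times X$. Hence $R^*=R$.

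If $R[a]$ meets $X$, the choice $N=R[a]$ gives $(a,b)\in R^*$ for all $b$. The second assertion is dual.

(2) Let $R[a]\ne F$, so that $R[a]$ misses $X$. Put
$$R^a=\{(s,b):\big(s(x,v(x,a)),\,b\big)\in R\text{ for all }v\in F\}.$$
This is a subalgebra containing $R$. It is invariant, because $R$ is invariant and the elements $v(x,a)$ form a subalgebra containing $x$. By Remark V.2 we have $R[v(x,a)]\supseteq R[a]$, with equality for $v=y$. So $R^a[y]=R[a]$, which misses $X$. By maximality $R^a=R$, and therefore $R[a]=R[y]$. ∎

**Corollary V.4.** *If $X$ is a right set and no edge leads from $y$ to $X$, then some special left set is disjoint from $X$. The dual also holds.*

*Proof.* Apply Lemma V.3 to $\{y\}$ and $X$. The set $Y_0=R[y]$ contains $y$ and misses $X$. By part (2) it is special, with $D=F$ and $U=\{a:R[a]=F\}$. Put
$$Y=\{m\in F: m(x,v)\in Y_0\text{ for all }v\in Y_0\}.$$
This is a left set contained in $Y_0$. It is special, being a homomorphic preimage of a power of $Y_0$. ∎

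**Theorem V.5.** *Let $\mathbb S,\mathbb T$ be affine and $n\in\{3,4\}$. If $\mathbb S\oplus\mathbb T$ is $n$-permutable, then so is $\mathbb S$ or $\mathbb T$.*

*Proof.* Suppose that neither is. Then both are consistent. We use primes for the data belonging to $\mathbb T$.

*(i) The case $n=3$.* No edge leads from $y$ to $\{x\}^-$. Corollary V.4 gives a special left set $Y$ with no edge to $x$, and its dual gives a special right set $X$ disjoint from $Y$.

Label $F^2$ by its three nonempty parts $Y^2$, $X^2$ and the rest, and label $F'^2$ likewise. Lemma II.4 and Remark V.2 give a bialgebra $A$ with disjoint nonempty special subsets $\hat Y,\hat X$. Let $(D_1,U_1)$ and $(D_2,U_2)$ witness that they are special. The layers $D_1,A,D_2$, with relations
$$(U_1\times A)\cup(D_1\times\hat Y)\qquad\text{and}\qquad(A\times U_2)\cup(\hat X\times D_2),\tag{2}$$
form a one-way graph. Indeed, take $x_1\in U_1$, $y_1\notin U_1$, $x_2\in\hat X$, $y_2\in\hat Y$, $x_3\notin U_2$ and $y_3\in U_2$. Now apply Lemma II.10.

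*(ii) The case $n=4$.* No edge leads from $y$ to $\{x\}^{--}$. Corollary V.4 gives a special left set $Y$ such that no edge leads from $Y^+$ to $x$. Its dual gives a special right set $X$ disjoint from $Y^+$. Choose $R$ for $Y$ and $X$ by Lemma V.3.

We combine $R$ and $R'$ by multiplying their non-edges, following an idea of [8]. On $Z=F\times F'$ put
$$(a,a')\mathrel{\#}(b,b')\quad\text{iff}\quad(a,b)\notin R\text{ and }(a',b')\notin R'.$$
For $P,Q\subseteq Z$, let $P^\#$ be the set of $\#$-successors of $P$, and ${}^\#Q$ the set of $\#$-predecessors of $Q$. Write $P\perp Q$ if no pair in $P\times Q$ belongs to $\#$. This is equivalent both to $P^\#\cap Q=\emptyset$ and to $P\cap{}^\#Q=\emptyset$. So it depends only on $P^\#$ and ${}^\#Q$.

For $s\in F^Z$ put $\sigma(s)=\{(s(a,a'),a'):(a,a')\in Z\}$. Then $\sigma(s)\perp\sigma(t)$ iff
$$\big(s(a,a'),\,t(b,b')\big)\in R\quad\text{for all }a,b\in F\text{ and all }(a',b')\notin R'.$$
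Hence this relation between $s$ and $t$ is an $\mathbb S$-subalgebra. Give $s$ the *left label* $(\sigma(s)^\#,e)$, where $e=1$ if $s\in Y^Z$ and $e=0$ otherwise. We determine which left labels occur.

- Every $(P^\#,0)$ with $P\subseteq Z$ occurs. Put $s(a,a')=a$ on $P$ and $s(a,a')=x$ elsewhere. Pairs $(x,a')$ have no $\#$-successors, and $s(x,a')=x\notin Y$.
- The only label with $e=1$ is $(Z^\#,1)$. Let $s\in Y^Z$ and $(a,a')\mathrel{\#}(b,b')$. By Lemma V.3(1), $R^{-1}[b]$ misses $Y$, so $(s(a,a'),a')\mathrel{\#}(b,b')$.

This list is symmetric in $\mathbb S$ and $\mathbb T$. So the same labels occur on $F'^Z$, where we use $\sigma'(s')=\{(a,s'(a,a')):(a,a')\in Z\}$. Lemma II.4 gives a bialgebra $A$, in which the elements with $e=1$ form a nonempty special subset $\hat Y$. Dually, the *right labels*, built from ${}^\#\sigma(t)$ and $X^Z$, give a bialgebra $B$ with a nonempty special subset $\hat X$.

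Since $\perp$ depends only on labels, it induces one relation $\hat R\subseteq A\times B$, which is a subalgebra for both monads. It is disjoint from $\hat Y\times\hat X$, because $(y,y)\mathrel{\#}(x,x)$. An element of $A$ or $B$ with label $(\emptyset,0)$ is related to every element on the other side.

Take the layers $D_1,A,B,D_2$, with $\hat R$ in the middle and outer relations as in (2). Choose $x_2\in A$ and $y_3\in B$ with label $(\emptyset,0)$, choose $y_2\in\hat Y$ and $x_3\in\hat X$, and choose the outer elements as before. This graph is one-way, and Lemma II.10 applies. ∎

## VI. Coproducts with the Majority Monad

Let $\mathbb M$ be the affine monad presented by one ternary operation and the equations
$$\mathrm{maj}(x,x,y)=\mathrm{maj}(x,y,x)=\mathrm{maj}(y,x,x)=x.$$
It is not $n$-permutable for any $n$, as is shown by $n$ layers $\{0,1\}$ joined by $\le$. As in [7], we use the fact that a majority operation supplies interpolants.

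**Definition VI.1.** A *square* consists of four ternary operations $t_{ij}$, for $i,j\in\{0,1\}$, such that
$$u_i(x,y)=t_{ij}(x,x,y)\qquad\text{and}\qquad v_j(x,y)=t_{ij}(x,y,y)$$
do not depend on $j$ and on $i$, respectively.

**Lemma VI.2.** *Let $\to$ be a reflexive relation preserved by a square and by a majority operation. If $x\to y$, then there is $z$ with $u_i(x,y)\to z\to v_j(x,y)$ for all $i,j$.*

*Proof.* We omit the arguments $x,y$. Applying $t_{ij}$ gives $u_i\to v_j$. Hence
$$u_i=\mathrm{maj}(u_0,u_1,u_i)\to\mathrm{maj}(u_0,u_1,v_0)\to\mathrm{maj}(v_j,v_j,v_0)=v_j.\qquad∎$$

**Proposition VI.3.** *Let $\mathbb V$ be presented by a square and two binary operations $p,q$ with*
$$p(u_0(x,y),u_1(x,y))=y,\qquad p(z,z)=q(z,z),\qquad q(v_0(x,y),v_1(x,y))=x.$$
*Then $\mathbb V\oplus\mathbb M$ is $3$-permutable, but $\mathbb V$ is not.*

*Proof.* In a bialgebra with a compatible reflexive relation, Lemma VI.2 turns any edge $x\to y$ into a path
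$$y=p(u_0,u_1)\to p(z,z)=q(z,z)\to q(v_0,v_1)=x.\tag{3}$$
So the coproduct is $3$-permutable. We now construct a $\mathbb V$-compatible one-way graph with three layers.

For a set $X$, let $\Gamma X$ consist of the formal expressions $t_{ij}(w_1,w_2,w_3)$ with $w_l\in X$, modulo the equations of a square. An element $w\in\Gamma X$ determines its three arguments. It determines $i$ unless $w_2=w_3$, and $j$ unless $w_1=w_2$. Put
$$A_0=\{0,1,\top_0\},\qquad B_0=\{0,1\},\qquad A_{k+1}=\Gamma A_k,\qquad B_{k+1}=\Gamma B_k,$$
and $\top_{k+1}=t_{00}(\top_k,\top_k,\top_k)$.

Let $R_0\subseteq A_0\times B_0$ relate $a$ to $b$ iff $a=b$ or $a=\top_0$. Let $R_{k+1}$ consist of the pairs $\big(t_{ij}(a_1,a_2,a_3),\,t_{ij}(b_1,b_2,b_3)\big)$ with all $(a_l,b_l)\in R_k$. By induction, $\top_k$ is related to all of $B_k$.

Define $p,q\colon B_{k+1}^2\to B_k$ by
$$p(w,w)=q(w,w)=w_2,\qquad p(w,w')=w_3,\quad q(w,w')=w_1\quad\text{for }w\ne w'.$$
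Define $p,q\colon A_{k+1}^2\to A_k$ by
$$p(u_0(a,a'),u_1(a,a'))=a',\qquad q(v_0(a,a'),v_1(a,a'))=a,$$
with value $\top_k$ on all other pairs. Each of $u_0(a,a')=u_1(a,a')$ and $v_0(a,a')=v_1(a,a')$ holds iff $a=a'$. It follows that both definitions satisfy the three equations.

We check that $p$ carries $R_{k+1}$ into $R_k$; the argument for $q$ is symmetric. Only one case needs attention: $u_0(a,a')$ is related to $w$, and $u_1(a,a')$ to $w'$. Then $(a,w_2)$ and $(a',w_3)$ lie in $R_k$. This gives $(a',p(w,w'))\in R_k$ if $w\ne w'$ or $a=a'$. If $w=w'$ and $a\ne a'$, then $w$ has expressions with $i=0$ and with $i=1$. So $w_2=w_3$, and the conclusion holds again.

Now $A=\prod_kA_k$ and $B=\prod_kB_k$ are $\mathbb V$-algebras. The operations $t_{ij}$ act coordinatewise, shifting up and inserting $0$ in coordinate $0$. The operations $p,q$ act coordinatewise, shifting down and ignoring coordinate $0$. The relation $R=\prod_kR_k$ is a subalgebra.

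Take the layers $A,B,A$ with relations $R$ and $R^{-1}$. Put
$$x_1=y_3=(\top_0,\top_1,\dots),\qquad y_1=(1,\top_1,\dots),\qquad x_3=(0,\top_1,\dots),$$
and let $x_2,y_2\in B$ begin with $0$ and $1$, respectively. The required edges are present. The middle vertex of a path from $y_1$ to $x_3$ would have to begin with both $1$ and $0$. ∎

Layered graphs with $n$ layers form a category with finite products, the morphisms being layerwise edge-preserving maps. For such a graph $L$, let $\mathrm{Pol}(L)$ be the monad whose $m$-ary operations are the morphisms $L^m\to L$. Then $L$ is $\mathrm{Pol}(L)$-compatible.

**Proposition VI.4.** *There is a monad $\mathbb S$ that is not $4$-permutable, although $\mathbb S\oplus\mathbb M$ is.*

*Proof.* Let $K$ be the graph just constructed, with a fourth layer consisting of one vertex joined to all of the third. Let $D$ have four layers $\{0,1\}$ joined by $\le$. The graph $D$ has the layerwise lattice operations, the constant $c=(0,0,0,1)$, and the endomorphism $\nu$ that is $0$ on the first three layers and negation on the fourth.

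Define $\iota\colon D\to K$ by $0\mapsto x_k$ and $1\mapsto y_k$ in the layers $k\le3$. Define $\rho\colon K\to D$ to be $1$ on the fourth layer and on the vertices reachable from $y_1$, and $0$ elsewhere. Both are morphisms, and $\rho\iota(a)=a\vee c$.

Put $\mathbb S=\mathrm{Pol}(D\times K)$. Pairing $0$ and $1$ with a fixed path through $K$ shows that $D\times K$ is one-way. So $\mathbb S$ is not $4$-permutable.

Let $H$ be the free bialgebra on $\{x,y\}$, with its relation $\to$. Resetting the other component to a fixed path exhibits $D$ and $K$ as retracts of $D\times K$, by unary operations $e_D$ and $e_K$. Thus morphisms between finite products of $D$ and $K$ act on the images $H_D,H_K\subseteq H$ of these operations, preserving equations and $\to$. Moreover, a binary operation recovers any $h\in H$ from $e_Dh$ and $e_Kh$. It therefore suffices to reverse each edge of $H_K$, and each edge of $H_D$, by a path of three edges.

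The set $H_K$ carries the operations of $\mathbb V$ and the majority operation $e_K\cdot\mathrm{maj}$. By (3), two edges suffice there.

Let $a\to b$ in $H_D$. Reverse the edge $\iota a\to\iota b$ in $H_K$ and apply $\rho$. This gives a path of two edges from $b\vee c$ to $a\vee c$. Applying $a\vee(b\wedge-)$, we get a path of two edges from $a\vee b$ to $a\vee(b\wedge c)$. Continue it by
$$a\vee(b\wedge c)=a\vee(b\wedge\nu a)\to a\vee(b\wedge\nu b)=a.$$
So three edges lead from $a\vee b$ to $a$. The same argument for the converse relation gives three edges from $b$ to $a\vee b$. The vertexwise meet of these two paths leads from $b$ to $a$. ∎

For the affine counterexamples we confine the poset used in [7] to three layers. Let $P=\{0,a_0,a_1,b_0,b_1,1\}$, ordered by $0<a_i<b_j<1$ for all $i,j$. No element of $P$ lies above both $a_i$ and below both $b_j$.

**Proposition VI.5.** *Let $n\ge5$. Let $L$ have the $n$ layers*
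$$\{0,1\},\ P,\ P,\ P,\ \{0,1\},\ \dots,\ \{0,1\},$$
*joined by $\le$, and let $\mathbb S$ be the affine monad of idempotent operations of $\mathrm{Pol}(L)$. Then $\mathbb S\oplus\mathbb M$ is $n$-permutable, but $\mathbb S$ is not.*

The proof constructs the required operations explicitly and is given in the Appendix.

**Theorem VI.6.** *Let $n\ge2$.*

1. *$n$-permutability is prime among finitary monads iff $n=2$.*
2. *$n$-permutability is prime among affine finitary monads iff $n\le4$.*

*Proof.* The positive cases are Theorem IV.1 with $d=2$, and Theorem V.5. The negative cases are Propositions VI.3–VI.5. ∎

## VII. Conclusions

For finitary monads on $\mathsf{Set}$, we have decided which conditions in the two hierarchies can be created by a coproduct:

1. A coproduct never creates a cube term, and never lowers the least dimension of one.
2. A coproduct can create $n$-permutability exactly when $n\ge3$.
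3. A coproduct of affine monads can create $n$-permutability exactly when $n\ge5$.

In every counterexample one summand is the majority monad.

The formula of [1] does not require finitarity, whereas Theorem III.1 is a result about finitary operations. We do not know whether Theorem IV.1 holds for arbitrary monads whose coproduct exists.

## References

[1] J. Adámek, N. Bowler, P. B. Levy and S. Milius, "Coproducts of monads on Set," *Proc. LICS 2012*, 45–54; arXiv:1409.3804.

[2] J. Berman, P. Idziak, P. Marković, R. McKenzie, M. Valeriote and R. Willard, "Varieties with few subalgebras of powers," *Trans. Amer. Math. Soc.* 362 (2010), 1445–1473.

[3] B. Bodor, G. Gyenizse, M. Maróti and L. Zádori, "Taylor is prime," *Internat. J. Algebra Comput.* 34 (2024), 857–879.

[4] B. Bodor, G. Gyenizse, M. Maróti and L. Zádori, "The filter of interpretability types of Hobby–McKenzie varieties is prime," arXiv:2406.16669.

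[5] A. Chicco, "On the primeness of locally finite idempotent 3-permutability," *Algebra Universalis* 80 (2019), article 18.

[6] O. C. García and W. Taylor, *The Lattice of Interpretability Types of Varieties*, Mem. Amer. Math. Soc. 305, 1984.

[7] G. Gyenizse, M. Maróti and L. Zádori, "$n$-permutability is not join-prime for $n\ge5$," *Internat. J. Algebra Comput.* 30 (2020).

[8] G. Gyenizse, M. Maróti and L. Zádori, "Congruence permutability is prime," *Proc. Amer. Math. Soc.* 150 (2022); arXiv:2107.08456.

[9] G. Gyenizse, M. Maróti and L. Zádori, "On the use of majority for investigating primeness of 3-permutability," *Internat. J. Algebra Comput.* 33 (2023).

[10] J. Hagemann and A. Mitschke, "On $n$-permutable congruences," *Algebra Universalis* 3 (1973), 8–12.

[11] P. Idziak, P. Marković, R. McKenzie, M. Valeriote and R. Willard, "Tractability and learnability arising from algebras with few subpowers," *SIAM J. Comput.* 39 (2010), 3023–3037.

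[12] K. A. Kearnes and Á. Szendrei, "Cube term blockers without finiteness," *Algebra Universalis* 78 (2017), 437–459.

[13] G. M. Kelly, "A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on," *Bull. Austral. Math. Soc.* 22 (1980), 1–83.

[14] J. Opršal, "Taylor's modularity conjecture and related problems for idempotent varieties," *Order* 35 (2018), 433–460.

[15] S. Tschantz, "Congruence permutability is join prime," unpublished manuscript, 1996.

[16] M. Valeriote and R. Willard, "Idempotent $n$-permutable varieties," *Bull. London Math. Soc.* 46 (2014), 870–880.

## Appendix

*Proof of Proposition VI.5.* The elements $x_k=0$ and $y_k=1$ show that $L$ is one-way, so $\mathbb S$ is not $n$-permutable.

*(a) A square.* On $P$ define
$$t_{ij}(0,w,1)=\begin{cases}a_i&\text{if }w=0\\ b_j&\text{otherwise,}\end{cases}\qquad t_{ij}(1,w,0)=\begin{cases}b_i&\text{if }w=1\\ a_j&\text{otherwise.}\end{cases}$$
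For $\{x,y\}\ne\{0,1\}$, let $t_{ij}(x,w,y)$ be $y$ if $y\in\{0,1\}$, and $x$ otherwise.

These operations are monotone. Indeed, the pairs $(x,y)$ containing $0$ but not $1$ form a down-set on which the value is $0$. Those containing $1$ but not $0$ form an up-set on which the value is $1$. The remaining pairs fall into three mutually incomparable parts, namely $(0,1)$, $(1,0)$, and the pairs containing neither bound. On each part monotonicity is clear.

Use these operations in layers $2,3,4$. Round their values down to $\{0,1\}$ in layer $1$, and up in the layers from $5$ on. This gives a square of idempotent operations of $L$. In layers $2,3,4$ we have
$$u_i(0,1)=a_i,\qquad v_j(0,1)=b_j,\qquad u_i(1,0)=b_i,\qquad v_j(1,0)=a_j.$$

*(b) Reduction to equations.* Writing $u_i,v_j$ for $u_i(x,y),v_j(x,y)$, put
$$\mathrm{src}(x,y,z)=(x,y,z,\,x,u_0,u_1,z,z),\qquad\mathrm{tgt}(x,y,z)=(x,y,z,\,y,z,z,v_0,v_1).$$
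In the free bialgebra on $\{x,y\}$, Lemma VI.2 gives $z$ with $\mathrm{src}\to\mathrm{tgt}$ in every coordinate. By Remark II.8, it suffices to find $8$-ary operations $g_1,\dots,g_{n-1}$ of $\mathbb S$ satisfying, identically in $x,y,z$,
$$g_1(\mathrm{src})=y,\qquad g_k(\mathrm{tgt})=g_{k+1}(\mathrm{src}),\qquad g_{n-1}(\mathrm{tgt})=x.\tag{4}$$

*(c) The operations.* Fix $k$, and let $w=(x,y,z,\dots)$ be an $8$-tuple in layer $\ell$. Its *time* $\theta$ is $k-1$ if $x\ne y$ and $w=\mathrm{src}(x,y,z)$. It is $k$ if $x\ne y$ and $w=\mathrm{tgt}(x,y,z)$. In all other cases it is $k-\frac12$.

If $x=y$, put $g_k(w)=x$. If $x\ne y$ and $\ell\ne3$, use the following table, whose two conditions are mutually exclusive in each row.

| Layer | $g_k(w)=y$ if | $g_k(w)=x$ if | Otherwise |
|---|---|---|---|
| $\ell\le2$ | $\theta=0$, or $y=1$ and $\theta\le\ell-1$ | $\theta=n-1$, or $x=1$ and $\theta\ge n-\ell$ | $0$ |
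| $\ell\ge4$ | $\theta=0$, or $y=0$ and $\theta\le n-\ell$ | $\theta=n-1$, or $x=0$ and $\theta\ge\ell-1$ | $1$ |

If $x\ne y$ and $\ell=3$, put
$$\tau=\begin{cases}2&\text{if }x=0,\text{ or if }x=1\text{ and }y\ne0\\ n-3&\text{otherwise.}\end{cases}$$
Since $n\ge5$, we have $2\le\tau\le n-3$. Let $g_k(w)$ be $y$ for $\theta<\tau$ and $x$ for $\theta>\tau$. For $\theta=\tau$ let it be

- $y$, if $x\notin\{0,1\}$;
- $x$, if $x\in\{0,1\}$ and $y\notin\{0,1\}$;
- $1$, if $\{x,y\}=\{0,1\}$ and $z\ge a_0,a_1$;
- $0$ in the remaining case.

Thus the value in layer $3$ is always $x$ or $y$.

In each layer the value depends only on $x,y,z,\theta$. It is $y$ at time $0$ and $x$ at time $n-1$. This gives (4), and $g_k$ is clearly idempotent.

*(d) Edges are preserved.* Let $w\le w'$ lie in layers $\ell$ and $\ell+1$, and use primes for the data of $w'$. Then $|\theta-\theta'|\le1$, and comparing coordinates gives
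$$\theta'=\theta+1\ \Longrightarrow\ u_i(x,y)\le z'\ \text{ and }\ z\le v_j(x',y'),\tag{5}$$
$$\theta'=\theta-1\ \Longrightarrow\ z\le u_i(x',y')\ \text{ and }\ v_j(x,y)\le z'.\tag{6}$$
We show that $g_k(w)\le g_k(w')$.

*Case $\ell=1$.* Suppose $g_k(w)=1$. Then $x=y=1$, or $y=1$ and $\theta=0$, or $x=1$ and $\theta=n-1$. Accordingly $x'=y'=1$, or $y'=1$ and $\theta'\le1$, or $x'=1$ and $\theta'\ge n-2$. In each case $g_k(w')=1$.

*Case $\ell\ge4$.* Suppose $g_k(w')=0$. Then $x'=y'=0$, or $y'=0$ and $\theta'\le n-\ell-1$, or $x'=0$ and $\theta'\ge\ell$. Accordingly $x=y=0$, or $y=0$ and $\theta\le n-\ell$, or $x=0$ and $\theta\ge\ell-1$. In each case $g_k(w)=0$.

*Case $\ell=2$.* If $x=y$, use $g_k(w')\in\{x',y'\}$. If $\theta=0$, the two values are $y\le y'$. If $\theta=n-1$, they are $x\le x'$. Apart from these, $g_k(w)\ne0$ only in the following two situations.

- $y=1$ and $\theta\le1$. Then $y'=1$ and $\theta'\le2$. So $g_k(w')=1$, except possibly when $x'=0$ and $\theta'=2$. In that event $(x,y)=(0,1)$ and $\theta=1$. By (5) we have $z'\ge a_0,a_1$, so the value is again $1$.
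- $x=1$ and $\theta\ge n-2$. Then $x'=1$ and $\theta'\ge n-3$. So $g_k(w')=1$, except possibly when $y'=0$ and $\theta'=n-3$. In that event $(x,y)=(1,0)$ and $\theta=n-2$. By (6) we have $z'\ge a_0,a_1$, so the value is again $1$.

*Case $\ell=3$.* If $x'=y'$, use $g_k(w)\in\{x,y\}$. The times $\theta'=0$ and $\theta'=n-1$ are treated as before. Apart from these, $g_k(w')\ne1$ only in the following two situations.

- $y'=0$ and $\theta'\le n-4$. Then $y=0$ and $\theta\le n-3$. So $g_k(w)=0$, except possibly when $x=1$ and $\theta=n-3$. In that event $(x',y')=(1,0)$ and $\theta'=n-4$, and (6) gives $z\le b_0,b_1$.
- $x'=0$ and $\theta'\ge3$. Then $x=0$ and $\theta\ge2$. So $g_k(w)=0$, except possibly when $y=1$ and $\theta=2$. In that event $(x',y')=(0,1)$ and $\theta'=3$, and (5) gives $z\le b_0,b_1$.

In both exceptional events $z$ cannot also lie above $a_0$ and $a_1$. Hence $g_k(w)=0$ there as well. ∎
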